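\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}

\begin{document}
\title{Weinstein presentations for antisurgery from one Reeb flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Datta, Lazarev, Mohanakumar and Wu found a Weinstein presentation for the complement of a regular Lagrangian disk. We prove their theorem without handleslides, cancelling pairs or induction. After the boat moves, the new attaching link is the image of the old one under the Reeb flow of the surgered boundary, and all the cusp connected sums come from a single Dehn twist.
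\end{abstract}

\maketitle

\section{Introduction}\label{sec: introduction}

A Weinstein domain is built from handles attached along isotropic spheres, and most computations with it begin from a diagram of those spheres. Carving out a Lagrangian disk produces interesting subdomains, including the exotic ones of Lazarev and Sylvan \cite{LS}, but it does not produce a diagram. Its effect on the boundary is antisurgery, or contact $(+1)$-surgery, which is the reverse of a handle attachment.

For contact $3$-manifolds, Ding and Geiges \cite{DG} explained how to pass between $(+1)$-surgeries on unknots and $1$-handles. Datta, Lazarev, Mohanakumar and Wu \cite{DLMW} gave a recipe in every dimension. Their proof is a sequence of Kirby moves. It creates a cancelling pair of handles and slides the $(+1)$-sphere over the new critical handle. It then removes the obstructing Reeb chords in order of length, each by a boat move, a handleslide and an isotopy. Finally it cancels the $(+1)$-surgery against a $(-1)$-surgery.

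We keep the boat moves and replace the rest of this sequence by one isotopy: the attaching link flows downward along the Reeb field of the surgered boundary. Most of the link is merely translated. Near each obstructing chord a small dome passes through the surgery region, which applies a Dehn twist to it, and a twisted dome is a cusp connected sum.

\subsection{Main results}

Let $n\ge2$ and $m=n-1$. Let $L$ be a regular Lagrangian disk in a Weinstein domain $X^{2n}$. By \cite[Section 2]{EGL} we may write $X=B\cup\bigcup_iH_i$, where $L$ is the equatorial disk of the ball $B=B^{2n}$ and the handles are attached away from $\Lambda_\emptyset=\p L$. As in \cite{DLMW}, the $H_i$ have index $n$, and their attaching link $\Lambda=\bigcup_i\Lambda_i$ is drawn in a chart $\R^{2n-1}\subset\p B$ in which $\Lambda_\emptyset$ is a flying saucer and $L$ is its standard filling.

Let $C_i$ be the set of Reeb chords from $\Lambda_i$ to $\Lambda_\emptyset$ whose projections lie in the region enclosed by the saucer. Each is assumed to be a Morse critical point of the height difference, and the Morse index is called its \emph{local index}. The saucer is drawn with its two sheets parallel wherever the front of $\Lambda$ meets the enclosed region. The proof in \cite[Section 4]{DLMW} works in this position, and Example~\ref{ex: parallel} shows that the description by chords requires some such convention. We also treat saucers in arbitrary position.

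\begin{theorem}[{\cite[Theorem 1.2]{DLMW}}]\label{thm: main}
The subdomain $X\setminus L$ has a Weinstein presentation of the following form.
\begin{itemize}
\item It has one $(n-1)$-handle more than the presentation of $X$.
\item It has one $n$-handle $H_i'$ for each $n$-handle $H_i$ of $X$.
\item The attaching sphere of $H_i'$ arises from $\Lambda_i$ as follows. For each $\gamma\in C_i$, of local index $k$, perform an $(m,m-k)$-boat move at the foot of $\gamma$. Then take the cusp connected sum with a Legendrian sphere that goes through the new $(n-1)$-handle once, that is, meets its belt sphere transversely in one point.
\end{itemize}
If the sheets are not assumed parallel, the same holds with the chords replaced by the tangencies of Definition~\ref{def: tangency}, assumed non-degenerate.
\end{theorem}

The first entry in the type of a boat move is the dimension of the Legendrian. It is written $n$ in \cite{DLMW} and is $m$ here. We draw the new handle as a carved-out saucer, in the manner of a dotted circle. The spheres in the theorem are then vertical translates of that saucer.

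The theorem and the boat move are due to \cite{DLMW}, and several ingredients of our proof are well known. That surgery changes the Reeb flow by a Dehn twist appears in \cite[Section 6.1]{BEE} and, with both signs in dimension three, in \cite{Av}. The relation of Dehn twists to Lagrangian surgery and cusp sums is in \cite{Se} and \cite[Section 6]{CMP}. It underlies the handleslides of \cite[Proposition 2.14]{CM} and \cite{HH}, which include slides over $(+1)$-spheres. For dotted Legendrian unknots in dimension three, see \cite{DG, Br}. Our contribution is to put the link in a position where one flow does all the work (Lemma~\ref{lem: position}), and to give a formula for the boat move. We prove the forms of the known facts that we need. Beyond the definition of carving out, we quote only the standard neighbourhood and isotopy theorems \cite[Chapter 2]{Ge}.

\subsection{Structure of the paper}

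Section~\ref{sec: background} fixes conventions and recalls two standard facts about antisurgery. Section~\ref{sec: moves} treats the boat move and the Dehn twist of a dome. Section~\ref{sec: main} contains the proof of Theorem~\ref{thm: main} and an example.

\section{Background}\label{sec: background}

\subsection{Flying saucers}

We give $\R^{2n-1}=J^1\R^m$ the contact form $\alpha=dz-y\,dx$. Its Reeb flow is vertical translation, written $A\mapsto A+t$. A \emph{vertical diffeomorphism} is a diffeomorphism $(x,z)\mapsto(x,\psi(x,z))$ with $\p_z\psi>0$. It lifts to a contactomorphism, which linear interpolation joins to the identity.

A \emph{flying saucer} is a Legendrian sphere whose front consists of two sheets
\[
z=a(x)\pm g(x),\qquad g(x)=b(x)(1-|x|^2)^{3/2},\qquad |x|\le1,
\]
with $a,b$ smooth and $b>0$. Its \emph{rim} is the part over $|x|=1$. Any two saucers differ by a vertical diffeomorphism that is affine in $z$. The saucers form a convex set, and the \emph{standard filling} of a saucer is obtained by carrying the equatorial disk of Lemma~\ref{lem: handle} along any path in this set.

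\begin{definition}\label{def: tangency}
The \emph{leaves} of the saucer are the $1$-jet lifts of the graphs $z=a+sg$ over $|x|<1$, for $-1<s<1$. A \emph{tangency} is a point of $\Lambda$ that lies on a leaf. It is \emph{non-degenerate of local index $k$} if $\Lambda$ is locally the $1$-jet of a function $f$, and $a+sg-f$ has a Morse critical point of index $k$ there. For $k=0$ we call this piece of $\Lambda$ a \emph{dome}, and the tangency its \emph{summit}.
\end{definition}

Non-degenerate tangencies are transverse intersections of $\Lambda$ with the union of the leaves. They are finite in number, since $\Lambda$ avoids $\Lambda_\emptyset$. Where the sheets are parallel, meaning that $g$ is locally constant, the leaves are vertical translates of the top sheet. So in the parallel position the tangencies are exactly the feet of the chords in $\bigcup_iC_i$, with the same local indices. It therefore suffices to prove Theorem~\ref{thm: main} for tangencies.

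Suppose that a sheet of another Legendrian passes just above the summit of a dome. Their \emph{cusp connected sum} is formed by deleting a small disk from each and joining the two along an $S^{m-1}$ of cusps, with the dome as the lower branch.

\subsection{Carving out the disk}

To carve out $L$, one deletes a thin tubular neighbourhood of $L$ and adds to the Liouville form an exact term, supported near $L$, that makes the new boundary convex. Different choices are related by deformations supported near $L$. Thus every compact subset of $\p B\setminus\p L$ is also a subset of $\p(B\setminus L)$, and $X\setminus L$ is obtained by attaching the $H_i$ to $B\setminus L$ along $\Lambda$. Up to Weinstein homotopy, we may move $\Lambda\cup\Lambda_\emptyset$ by a contact isotopy of $\p B$, carrying $L$ along. We may also move $\Lambda$ by any Legendrian isotopy in $\p(B\setminus L)$.

The first standard fact is that a carved-out saucer is an $(n-1)$-handle.

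\begin{lemma}\label{lem: handle}
There are a flying saucer $K$ with sheets $z=\pm g$, bounding an equatorial disk $L_K\subset B$, and an $n$-disk $P\subset\R^{2n-1}$ with boundary $K$, such that:
\begin{enumerate}[label=(\alph*)]
\item The front projection of $P$ lies in $\{|x|\le1,\ |z|\le g(x)\}$.
\item For $0<t<\frac12$, the sphere $K-t$ meets $P$ in exactly one point, which is transverse and interior to $P$.
\item $B\setminus L_K$ has a presentation $B\cup H^{n-1}$ whose belt sphere agrees with $P$ outside the surgery region. Given a compact set $Q\subset\p B\setminus P$, we may attach $H^{n-1}$ away from $Q$ and make the identification the identity on $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use coordinates $(\xi,\zeta)\in\C^m\times\C$ and the Liouville form $\lambda=\frac12\Im(\bar\xi\,d\xi+\bar\zeta\,d\zeta)$. The Cayley transform
\begin{equation}\label{eq: cayley}
x+iy=\frac{\xi}{1+\zeta},\qquad 1+|x|^2+|y|^2+i(2x\cdot y-4z)=\frac2{1+\zeta}
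\end{equation}
identifies $\p B\setminus\{(0,-1)\}$ with $\R^{2n-1}$, and $\lambda=|1+\zeta|^2\alpha$ there. Put
\[
L_K=B\cap\{\xi\in\R^m,\ \Re\zeta=0\},\qquad P=\p B\cap\{\xi\in\R^m,\ \Re\zeta\ge0\}.
\]

(a) On $P$ write $\zeta=\rho e^{i\phi}$ with $|\phi|\le\pi/2$. Then
\[
\lambda=\tfrac12\rho^2d\phi,\qquad x=\frac{1+\rho\cos\phi}{1+2\rho\cos\phi+\rho^2}\,\xi .
\]
The coefficient of $\xi$ increases with $|\xi|=\sqrt{1-\rho^2}$ and equals $1$ at $|\xi|=1$. So the disks $\phi=\mathrm{const}$ are Legendrian, their fronts are graphs over the unit ball, and these graphs rise with $\phi$. The two extreme disks form $K=\p L_K$. At $\zeta=i\tau$ we have
\[
1-|x|^2=\frac{\tau^2(3+\tau^2)}{(1+\tau^2)^2},\qquad z=\frac{\tau^3}{(1+\tau^2)^2},
\]
so $K$ is a flying saucer with $a=0$ and $g(0)=\frac14$.

(b) Since $\xi$ is real on $P$, equation \eqref{eq: cayley} gives
\[
(1+|x|^2+|y|^2)\,y=(2x\cdot y-4z)\,x\quad\text{on }P.
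\]
Hence two points of $P$ that differ only in $z$ lie on the $z$-axis. This axis meets $P$ in the interval $|z|\le\frac14$, and $K$ in its endpoints. So $K-t$ meets $P$ only at $(0,0,\frac14-t)$. The tangent spaces there are $\{y=-x,\ z=0\}$ and $\{y=-(1-4t)x\}$, which are transverse.

(c) Let $q=(\Im\xi,\Re\zeta)$ and $p=(\Re\xi,-\Im\zeta)$, so that $L_K=\{q=0\}$. Away from $L_K$ write $q=ru$ and $p=su+v/r$, with $r>0$, $|u|=1$ and $v\perp u$. Then
\[
\lambda=\tfrac12(p\,dq-q\,dp)=v\,du+\tfrac12(s\,dr-r\,ds),
\]
so $\{q\ne0\}$ is the product of $T^*S^m$ with the half-plane $\{r>0\}$. Carving out $L_K$ affects only the second factor. It deletes a thin strip along $r=0$ and moves the source of the Liouville field into the remaining half-plane. Thus $B\setminus L_K$ is $T^*S^m\times D^2$. Let $N=(0,\dots,0,1)$, and decompose $T^*S^m$ into a $0$-handle and an $m$-handle with co-core $T^*_NS^m$. This presents the product as $B\cup H^{n-1}$ with belt sphere $\{u=N\}$. In $\p B\setminus K$, the equation $u=N$ defines $P\setminus K$.

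The Liouville flow identifies $\p B\setminus K$ with $\{r=1\}\cong J^1S^m$, preserving $u$. So $\p B\setminus P\cong J^1\R^m$, and $Q$ lies in a closed Darboux ball that misses $P$. This ball misses the belt sphere, so the backward Liouville flow embeds it in the boundary of the $0$-handle, away from the attaching sphere. The contact disk theorem \cite[Section 2.6]{Ge} says that two co-orientation preserving contact embeddings of a closed Darboux ball in a connected contact manifold differ by a contact isotopy. Hence we can identify the $0$-handle with $B$ so that this embedding is the original inclusion.
\end{proof}

\subsection{The Reeb flow after antisurgery}

Extend $\alpha$ from a large ball in $\R^{2n-1}$ to a contact form on $\p B$. A \emph{standard neighbourhood} of $K$ is one with coordinates $(u,v,h)\in T^*S^m\times\R$ in which $K=\{v=0,\ h=0\}$ and $\alpha=dh-v\,du$. We require $u|_K$ to be isotopic to the round parametrization of $K\subset\C^n$.

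A \emph{profile of width $\epsilon$} is a smooth function $\sigma\colon[0,\infty)\to[0,\pi]$ that vanishes on $[\epsilon,\infty)$ and for which $\pi-\sigma$ extends to a smooth odd function. It defines the lifted Dehn twist
\[
T_\sigma(u,v,h)=\Big(u\cos\sigma-\frac v{|v|}\sin\sigma,\ \ v\cos\sigma+|v|u\sin\sigma,\ \ h+\ell\Big),
\]
where $\sigma=\sigma(|v|)$ and $\ell=\int_{|v|}^\infty r\sigma'(r)\,dr\in[-\pi\epsilon,0]$. This map preserves $\alpha$ and $|v|$, and it is the identity where $|v|\ge\epsilon$. It moves the base point a distance $\sigma(|v|)$ along the geodesic in the direction $-v$.

The second standard fact is that antisurgery inserts this twist in the Reeb flow.

\begin{lemma}\label{lem: reeb}
For every small $\epsilon$ there are a profile $\sigma$ of width $\epsilon$ and a contact form on $\p(B\setminus L_K)$, equal to $\alpha$ outside the surgery region $O=\{h^2+|v|^2\le\epsilon^2\}$, with the following property. Under the backward Reeb flow, a point that enters $O$ leaves it within time $2\epsilon$. Its position afterwards is the image under $T_\sigma$ of the position it would have had without the surgery.
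\end{lemma}

\begin{proof}
Take new coordinates $p=u$ and $q=hu+v$, so that $\alpha=p\,dq$ on $\{|p|=1\}\subset T^*\R^n$. By the Lagrangian neighbourhood theorem they extend to identify a neighbourhood of $L_K$ with a neighbourhood of the fibre $\{q=0\}$ in $\{|p|\le1\}$. After an exact change in the interior of $B$, the Liouville form there is $p\,dq$.

Choose a smooth potential $V(|q|)$ with $V(0)>1$, with $V'<0$ on $(0,\epsilon)$, and with $V=0$ on $[\epsilon,\infty)$. Carve out $L_K$ by passing to $\{|p|^2+V\le1\}$. The characteristics of the new boundary are the trajectories $\dot q=2p$, $\dot p=-\nabla V$ of a particle repelled from the origin. Along them
\[
\tfrac d{dt}(p\cdot q)=2|p|^2-|q|V'>0 .
\]
So every trajectory leaves $\{|q|\le\epsilon\}$. Let $\chi(q)$ be supported in $\{|q|<\epsilon\}$ and equal to $1$ where $V\ge\frac12$. The same inequality shows that $p\,dq+c\,d(\chi\,p\cdot q)$ is positive on the trajectories for small $c>0$. This is our contact form, and the trajectories are its Reeb orbits.

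A particle arriving with direction $u$ and impact vector $v$ stays in the plane they span and conserves $|v|$. It is deflected towards $v$ through an angle $\sigma(|v|)\in[0,\pi]$, and it is reflected if $v=0$. By symmetry $\sigma$ is a profile. Reversing time gives the first two components of $T_\sigma$. The third is then forced, because the Reeb flow preserves the contact form. Since $\ell\le0$, the passage through $O$ takes no longer than it did before the surgery.
\end{proof}

\section{Two local moves}\label{sec: moves}

\subsection{The boat move}

Near a tangency of local index $k$, choose front coordinates in which the leaves are horizontal. By the Morse lemma we may assume that the front of $\Lambda$ is
\[
z=\tfrac12(|x''|^2-|x'|^2),\qquad x=(x',x'')\in\R^{m-k}\times\R^k.
\]
The \emph{$(m,m-k)$-boat move} of \cite[Section 3]{DLMW} performs a $k$-dimensional first Reidemeister move in each slice $x'=\mathrm{const}$, running it up to a time given by a bump function of $x'$. For $k=0$ it does nothing. We write it down using the slope $y''$ as a coordinate.

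A function $S(x',y'')$ defines an embedded Legendrian by
\begin{equation}\label{eq: legendre}
x''=\p_{y''}S,\qquad y'=-\p_{x'}S,\qquad z=y''\cdot\p_{y''}S-S .
\end{equation}
Let $\beta(x')\in[0,1]$ be a radial bump function with $\beta(0)=1$. Let $\mu$ be an even, compactly supported function with $\mu(0)=0$ and $\mu''(0)=2$, such that $\mu'''(r)<0$ whenever $r>0$ and $\mu''(r)\ge1$. Put
\[
S_t=\tfrac12\big(|x'|^2+|y''|^2\big)-t\,\beta(x')\,\mu(|y''|),\qquad 0\le t\le1.
\]
Then $S_0$ defines $\Lambda$. In the slice over $x'$, the front of $S_t$ is rotationally symmetric, with signed radius $r-\tau\mu'(r)$, where $r=|y''|$ and $\tau=t\beta(x')$. This function of $r$ is monotone for $\tau<\frac12$ and has a single fold for $\tau>\frac12$. So the slice acquires a cone point, a sphere of cusps and an inner dome. This is the first Reidemeister move, and hence $S_1$ defines the boat.

\begin{proposition}\label{prop: boat}
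The boat move is a Legendrian isotopy supported in an arbitrarily small neighbourhood of the tangency. Afterwards there is still exactly one tangency in this neighbourhood, and it is non-degenerate of local index $0$.
\end{proposition}

\begin{proof}
The isotopy $S_t$ has compact support. The dilations $(x,y,z)\mapsto(cx,cy,c^2z)$ preserve the original front and make the support as small as we wish. Tangencies are the points with $y=0$. Where $y''=0$, formula \eqref{eq: legendre} gives $y'=-x'$, so the origin is the only one. Near it the front of $S_1$ is $z=-\frac12|x|^2+O(|x|^3)$.
\end{proof}

\subsection{Twisting a dome}

Let $\Delta\subset J^1S^m$ be the $1$-jet of $h_0-\frac12\operatorname{dist}(\,\cdot\,,u_0)^2$ over the closed ball of radius $\epsilon<1$ about $u_0$.

\begin{proposition}\label{prop: dome}
For any profile $\sigma$ of width $\epsilon$, the disk $T_\sigma(\Delta)$ is Legendrian isotopic to the cusp connected sum of $\Delta$ with a horizontal sphere $\{v=0,\ h=\mathrm{const}\}$ just above its summit. The isotopy is fixed on the boundary and takes place in $\{|v|<\epsilon,\ |h-h_0|\le4\epsilon\}$.
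\end{proposition}

\begin{proof}
Profiles form a convex set, so we may assume that $\sigma$ is a convex function with $\sigma''>0$ where $\sigma'=-1$. At distance $r$ from $u_0$, the covector $v$ of $\Delta$ has length $r$ and points towards $u_0$. So $T_\sigma$ moves this point outwards to distance
\[
d(r)=r+\sigma(r),
\]
and the radial slope remains $-r$. The function $d$ falls from $d(0)=\pi$ to a non-degenerate minimum $d_0<\epsilon$ at some $r_0$, and then rises to $d(\epsilon)=\epsilon$. The new front therefore consists of two graphs joined along a sphere of cusps.

The part $r>r_0$ is the dome with its cap removed. The part $r<r_0$ is a graph over the whole complement in $S^m$ of the ball of radius $d_0$. It descends from the cusps more slowly than the first part, so it is the upper branch. The cusps lie within $\epsilon^2/2$ of the height $h_0$. We can therefore raise the upper branch, keeping its slope below $\epsilon$, until away from the cusps it is horizontal and just above $h_0$.
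\end{proof}

\section{Weinstein presentations of subdomains}\label{sec: main}

\subsection{Proof of Theorem~\ref{thm: main}}

We first squeeze the contents of the saucer against its bottom sheet, so that a short downward translation empties it.

\begin{lemma}\label{lem: position}
Suppose that all the tangencies $c_1,\dots,c_l$ are non-degenerate of local index $0$. After moving $\Lambda_\emptyset$ through saucers disjoint from $\Lambda$, and applying vertical diffeomorphisms to the whole link, we have $\Lambda_\emptyset=K$ and $L=L_K$, and for some $\delta\in(0,\frac18)$:
\begin{enumerate}[label=(\roman*)]
\item $\Lambda-\delta$ is disjoint from $P$.
\item $\Lambda$ meets $\bigcup_{0\le t\le\delta}(K+t)$ in exactly $l$ points, one near each $c_j$. The $j$th lies on the bottom sheet of some $K+t_j$ with $0<t_j<\delta$, and the height $z+g(x)$ on $\Lambda$ has a non-degenerate maximum there.
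\end{enumerate}
\end{lemma}

\begin{proof}
An affine vertical diffeomorphism preserves leaves and local indices, so we may start with $\Lambda_\emptyset=K$. Let $\chi(x)\in[0,1]$ be compactly supported in the open unit ball and equal to $1$ outside a thin collar. Since $g$ vanishes to order $\frac32$ at the rim, we can make $(1-\chi)g$ as $C^1$-small as we wish. As $\Lambda$ avoids the rim, the compact set
\[
Z=\bigcup_{|s|\le1}j^1(s\chi g)
\]
then meets $\Lambda$ only at the $c_j$, and $\chi=1$ near these points.

Fix a positive $\delta<\frac18$ that is smaller than $g$ on the support of $\chi$. Let $\theta$ be a smooth function equal to $-1$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$, with $\theta'>0$ in between. For small $\kappa>0$ consider the vertical diffeomorphism
\[
\psi(x,z)=\kappa z+\chi(x)g(x)\,\theta\Big(\frac{z+g(x)}\delta\Big).
\]

Let $0\le t\le\delta$. On the top sheet of $K-t$, and on $P$ by Lemma~\ref{lem: handle}(a), we have $\psi=\kappa z+\chi g$. As $\kappa\to0$, the images of these sets converge to $j^1(\chi g)$. So for small $\kappa$ they miss $\Lambda$.

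The bottom sheet of $\psi(K-t)$ is the graph of
\[
s\chi g-\kappa(g+t),\qquad s=\theta(-t/\delta).
\]
As $\kappa\to0$, the $1$-jets of these graphs converge uniformly to the family forming $Z$. Near each $c_j$ they converge smoothly to the leaves. By transversality, for small $\kappa$ they meet $\Lambda$ exactly once near each $c_j$, again at the summit of a dome, and nowhere else.

Finally, $\psi(K-\delta)$ is the saucer with sheets $\pm(\chi+\kappa)g-\kappa\delta$. These are $C^1$-close to $\pm g$, so linear interpolation moves $\Lambda_\emptyset$ to $\psi(K-\delta)$ in the complement of $\Lambda$. Now apply $\psi^{-1}$ to the whole link and translate it up by $\delta$. The sphere $\Lambda_\emptyset$ moves through saucers at every stage, so its filling stays standard.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Perform the boat move at every tangency, and continue to write $\Lambda$ for the resulting link. By Proposition~\ref{prop: boat}, this does not change $X\setminus L$, and all the tangencies are now summits of domes. Put the link in the position of Lemma~\ref{lem: position}. After a small perturbation, the $l$ summits have distinct heights $t_j$ and lie over distinct points of $K$.

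Choose a standard neighbourhood of $K$ such that, near each of these points, $u$ is a function of $x$ and $h=z+g(x)$. By Lemma~\ref{lem: handle}(b), the Reeb flow extends it to $|h|\le2\delta$. By the Morse lemma we may choose $u$ so that, near the $j$th summit, $\Lambda$ is a dome $\Delta_j$ as in Proposition~\ref{prop: dome}, with $h_0=t_j$. Take $\epsilon$ small. By (ii) and compactness, $\Lambda$ meets
\[
\{|v|\le\epsilon,\ -\epsilon\le h\le\delta+\epsilon\}
\]
exactly in the disks $\Delta_j$.

Now move $\Lambda$ by the Reeb flow of $\p(B\setminus L)$ for time $-\delta$. Only the disks $\Delta_j$ enter the surgery region, and they have left it by the end. By Lemma~\ref{lem: reeb}, the result is
\[
\Big(\big(\Lambda\setminus\textstyle\bigcup_j\Delta_j\big)\cup\bigcup_jT_\sigma(\Delta_j)\Big)-\delta .
\]
The regions $\{|v|<\epsilon,\ |h-t_j|\le4\epsilon\}$ are disjoint and meet $\Lambda$ only in the $\Delta_j$. Their translates by $-\delta$ miss the surgery region. So Proposition~\ref{prop: dome} applies to all the domes at once. The resulting link $\Lambda'$ is the cusp connected sum of $\Lambda-\delta$, at its $l$ summits, with spheres $K-s_j$, where $0<s_j<\delta$. Since $\Lambda'$ is Legendrian isotopic to $\Lambda$ in $\p(B\setminus L)$, attaching $n$-handles to $B\setminus L$ along $\Lambda'$ gives $X\setminus L$.

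By (i), we may apply Lemma~\ref{lem: handle}(c) with $Q$ a neighbourhood of $\Lambda-\delta$. It presents $B\setminus L$ as $B\cup H^{n-1}$, with $\Lambda-\delta$ lying unchanged in the boundary of the $0$-handle. By Lemma~\ref{lem: handle}(b), each $K-s_j$ meets the belt sphere of $H^{n-1}$ transversely in one point. Undoing the translation and the vertical diffeomorphisms, on the whole diagram, returns $\Lambda-\delta$ to the original front with its boats. This is the required presentation.
\end{proof}

\subsection{An example}

Chords can replace tangencies only under a hypothesis on the position of the saucer.

\begin{example}\label{ex: parallel}
Take the saucer with sheets $z=\pm(1-|x|^2)^{3/2}$, and a point of its bottom sheet with $0<|x|<1$. Let $\Lambda=\Lambda_1$ be a Legendrian unknot that links $\Lambda_\emptyset$ once and lies in a tiny Darboux ball about this point. All the slopes of $\Lambda_1$ are close to that of the bottom sheet, which differs from that of the top sheet. So $C_1$ is empty, and the recipe by chords would attach $H_1'$ away from the new handle. This would give $H_{n-1}(X\setminus L)\cong\Z$. In fact this group vanishes, because $\Lambda_1$ generates $H_{n-1}(B\setminus L)$. The missing passage through the handle is recorded by a tangency of $\Lambda_1$ with a leaf near the bottom sheet.
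\end{example}

\end{document}
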